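\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\qedsymbol}{$\bullet$}

\newcommand{\ta}{\operatorname{tails}}
\newcommand{\he}{\operatorname{heads}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reversing Arcs in Tournaments:\\ A Proof of Bang-Jensen's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen conjectured in 1994 that every tournament on $n\geq 2k+1$ nodes can be made $k$-strong by reversing at most $k(k+1)/2$ arcs. Bang-Jensen, Johansen and Yeo confirmed this for $n\geq 3k-1$. We prove the conjecture for all $n$ and $k$. Both the bound and the range of $n$ are best possible. The main step is a theorem, obtained by uncrossing pairs of sets, on matchings that can be reversed when two new nodes are inserted into a maximally connected regular tournament.
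\end{abstract}

\section{Introduction}

Bang-Jensen and Yeo \cite{BY} showed that a tournament on at least $2k+1$ nodes can be made $k$-arc-strong by reversing at most $k(k+1)/2$ arcs. The same statement for node-connectivity had been conjectured by Bang-Jensen in 1994, see \cite{BG} and \cite[Conjecture 1.6]{DHHR}, where a general bound of about $4k^2$ is also recorded. Bang-Jensen, Johansen and Yeo \cite{BJY} proved that it is enough to \emph{add} $k(k+1)/2$ new arcs. By a theorem of Bang-Jensen and Jord\'an \cite{BJ}, the minimum numbers of additions and of reversals agree when there are at least $3k-1$ nodes, so the conjecture holds in that range. For smaller tournaments one must also control the loss of the original arcs. On $2k+1$ nodes the resulting tournament has to be regular, so none of its arcs is dispensable.

In this paper we settle the conjecture.

\begin{theorem}\label{thm:main}
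For every $k\geq 1$, every tournament on at least $2k+1$ nodes can be made $k$-strong by reversing at most $k(k+1)/2$ arcs.
\end{theorem}

No tournament on fewer nodes is $k$-strong. A transitive tournament has nodes of in-degree $0,1,\dots,k-1$, and hence it needs $k(k+1)/2$ reversals.

The problem is first reduced to the case of $2k+1$ nodes. There we remove two suitably chosen nodes, make the rest $(k-1)$-strong by induction, and put the two nodes back. The familiar way of extending a regular tournament gives the new nodes complementary neighbourhoods, but this may need too many reversals. We save the excess by also reversing a matching of the smaller tournament. Section~\ref{sec:safe} shows how to find a matching that does not damage the connectivity, and Section~\ref{sec:main} derives Theorem~\ref{thm:main}.

Describing node-connectivity by one-way pairs of sets, and uncrossing such pairs, is the technique of Frank and Jord\'an \cite{FJ}; their work also underlies \cite{BJY} and \cite{BJ}. We use the technique but not their min-max theorem, and the proof is self-contained.

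\subsection{Notions and notation}

An arc $vu$ has {\bf tail} $v$ and {\bf head} $u$. For a set $N$ of arcs, $\ta(N)$ and $\he(N)$ denote the sets of their tails and heads. A {\bf matching} is a set of node-disjoint arcs. We write $X+v$ and $X-v$ for adding and removing an element. The subtournament of $T$ induced by $X$ is $T[X]$, and $d^+_T(v)$ is the out-degree of $v$ in $T$.

A {\bf pair} $(A,B)$ consists of two disjoint non-empty sets of nodes, and its {\bf size} is $|A|+|B|$. It is {\bf one-way} in a digraph if no arc goes from $B$ to $A$. In a tournament this means that all arcs from $A$ to $B$ are present. A digraph on $n\geq k+1$ nodes is {\bf $k$-strong} if it is strongly connected after the deletion of any set of fewer than $k$ nodes. Equivalently, every one-way pair has size at most $n-k$. In particular, a single node is $0$-strong. In a $k$-strong tournament on $2k+1$ nodes, all in- and out-degrees equal $k$.

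\section{Safe matchings with prescribed heads}\label{sec:safe}

Throughout this section, $k\geq 1$ and $D$ is a $(k-1)$-strong tournament on $2k-1$ nodes. Thus its in- and out-degrees are $k-1$, and its one-way pairs have size at most $k$.

A one-way pair $(A,B)$ of $D$ of size $k$ is {\bf tight}. In this case $B$ is the set $\Gamma^+(A)$ of all common out-neighbours of $A$, and $A$ is the set of all common in-neighbours of $B$. We call $A$ {\bf out-tight} and $B$ {\bf in-tight}, and we say that an arc from $A$ to $B$ {\bf serves} the out-tight set $A$ and the in-tight set $B$. Singletons are both out-tight and in-tight.

\begin{lemma}\label{lem:uncross}
Let $A,A'$ be intersecting out-tight sets with $|A\cup A'|\leq k-1$. Then $A\cap A'$ and $A\cup A'$ are out-tight, and
\[
\Gamma^+(A\cap A')=\Gamma^+(A)\cup\Gamma^+(A'),\qquad \Gamma^+(A\cup A')=\Gamma^+(A)\cap\Gamma^+(A').
\]
An arc serving $A\cap A'$ or $A\cup A'$ serves $A$ or $A'$. The analogous statements hold for in-tight sets.
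\end{lemma}

\begin{proof}
Let $B=\Gamma^+(A)$ and $B'=\Gamma^+(A')$. The pair $(A\cap A',B\cup B')$ is one-way, so its size is at most $k$. Hence $|A\cup A'|+|B\cap B'|\geq k$, and $B\cap B'\neq\emptyset$. Therefore $(A\cup A',B\cap B')$ is a one-way pair too, and both sizes are $k$. The rest follows at once.
\end{proof}

A matching $N$ of $D$ is called {\bf safe} if the following conditions hold.
\begin{enumerate}[({S}1)]
\item Every one-way pair of $D-N$ has size at most $k+1$.
\item Every in-tight subset of $\he(N)$ is served by an arc of $N$.
\item Every out-tight subset of $\ta(N)$ is served by an arc of $N$.
\end{enumerate}
An arc serving an in-tight set has its head in that set, and an arc serving an out-tight set has its tail in it. Hence each of the three conditions is inherited by subsets of $N$. The result of this section is the following.

\begin{theorem}\label{thm:safe}
Let $H$ be a set of nodes of $D$. For each $u\in H$, let $L(u)$ be a set of arcs of $D$ with head $u$ and with tails outside $H$. Suppose that
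\begin{equation}\label{eq:lists}
\sum_{u\in S}|L(u)|\geq |S|(|S|+1)\quad\text{for every } S\subseteq H.
\end{equation}
Then there is a safe matching consisting of one arc from each $L(u)$.
\end{theorem}

Reversing all arcs of $D$ interchanges (S2) and (S3). So the theorem also holds with the roles of heads and tails interchanged.

Let $h:=|H|$. We may assume $h\geq 1$. By \eqref{eq:lists}, some $L(u)$ has at least $h+1$ arcs, and so $h+1\leq k-1$. A {\bf selection} is a matching $N$ contained in the union of the sets $L(u)$. A node of $H$ is {\bf matched} if it is in $\he(N)$, and {\bf free} otherwise. For a matched node $g$, let $e_g$ be the arc of $N$ entering $g$, and let $t_g$ be its tail.

We shall uncross only subsets of $H$, or sets whose union consists of tails of a selection with a free node and of at most two further nodes. Such a union has at most $h+1$ elements, so Lemma~\ref{lem:uncross} always applies. In the next two subsections, $N$ is a safe selection with $r+1\geq 1$ free nodes, that is, $|N|=h-1-r$. We put $\eps(u):=|L(u)|-h$.

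\subsection{Keeping (S1) and (S2)}

Let $w$ be free and $f\in L(w)$. Define $X(f)$ to be the set of arcs of $N$ that have the same tail as $f$, or that go from $B$ to $A$ for some one-way pair $(A,B)$ of $D-N-f$ of size at least $k+2$.

\begin{lemma}\label{lem:conflict}
The set $(N-X(f))+f$ is a matching satisfying {\rm (S1)}. The sets $X(f)$, $f\in L(w)$, are pairwise disjoint.
\end{lemma}

\begin{proof}
The set is clearly a matching. If $(A,B)$ violates (S1) for it, then no arc of $N$ goes from $B$ to $A$, since such an arc would be in $X(f)$. So $f$ is the only arc of $D$ from $B$ to $A$. One of $A,B$ has at least two nodes. Removing the end of $f$ from that set leaves a one-way pair of $D$ of size at least $k+1$, which is impossible.

Suppose that $v'w'\in X(f_1)\cap X(f_2)$ for distinct arcs $f_i=v_iw$. We may assume $v'\neq v_1$. Then $v'\in B_1$ and $w'\in A_1$ for a one-way pair $(A_1,B_1)$ of $D-N-f_1$ of size at least $k+2$. As $N$ satisfies (S1), we have $v_1\in B_1$ and $w\in A_1$. The arc $f_2$ shows that $v_2\notin B_1$. Thus $v'\neq v_2$, and we obtain a similar pair $(A_2,B_2)$ with $v_1\notin B_2$. Now
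\[
(A_1\cup A_2,\ B_1\cap B_2)\quad\text{and}\quad ((A_1\cap A_2)-w,\ B_1\cup B_2)
\]
are one-way pairs of $D-N$; their sides are non-empty because of $v'$ and $w'$. Their sizes add up to at least $2k+3$, contradicting (S1).
\end{proof}

Call an in-tight subset of $H$ {\bf open} if no arc of $N$ serves it. Condition (S2) says that every open set contains a free node. If $w$ is free, then $\{w\}$ is open. By Lemma~\ref{lem:uncross}, the open sets containing a given node are closed under union and intersection.

\begin{lemma}\label{lem:open}
Let $U$ be an open set containing a free node $w$. All but at most $|U|-1$ arcs of $L(w)$ serve $U$. If $f\in L(w)$ serves $U$, then it serves every in-tight subset of $U$ containing $w$, and no arc of $X(f)$ has its head in $U$.
\end{lemma}

\begin{proof}
Of the $k-1$ in-neighbours of $w$, exactly $k-|U|$ are common in-neighbours of $U$, and hence of its subsets. It remains to prove the statement on $X(f)$. Let $f=vw$ serve $U$, and let $g\in U$ be matched. Since $e_g$ does not serve $U$, we have $t_g\neq v$. So $vg$ is an arc of $D-N-f$. Every pair $(A,B)$ in the definition of $X(f)$ has $v\in B$, and therefore $g\notin A$. Thus $e_g\notin X(f)$.
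\end{proof}

Let $w$ be free and let $G$ be a set of matched nodes. Let $U(w,G)$ be the largest open set that contains $w$ but no other free node and no node of $G$. Define
\[
F(w,G):=\{f\in L(w):\ f\text{ serves }U(w,G)\text{ and }\he(X(f))\subseteq G\}.
\]

\begin{lemma}\label{lem:count}
We have $|F(w,G)|\geq \eps(w)+r+1+|G|$. For each $f\in F(w,G)$, either $N+f$ satisfies {\rm (S2)}, or $N-e_g+f$ does for some $g\in G$.
\end{lemma}

Here $N+f$ need not be a matching. Its heads are distinct, however, so (S2) is still inherited by its subsets.

\begin{proof}
Let $U=U(w,G)$. By Lemmas \ref{lem:conflict} and \ref{lem:open}, at most $|U|-1$ arcs of $L(w)$ fail to serve $U$, and each matched node outside $U\cup G$ excludes at most one more. Thus at most $|N|-|G|$ arcs are excluded, which gives the bound.

The sets violating (S2) for $N+f$ are open, and $w$ is their only free node. They are closed under intersection. If there are any, the smallest one is not contained in $U$, since $f$ does not serve it. Hence it contains a node $g\in G$, and deleting $e_g$ restores (S2).
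\end{proof}

In particular, if $f\in F(w,\emptyset)$, then $N+f$ is a matching satisfying (S1) and (S2).

\subsection{Keeping (S3)}

For $v\notin H$, an out-tight set $A$ is {\bf rooted at $v$} if $v\in A\subseteq \ta(N)+v$ and no arc of $N$ with tail different from $v$ serves $A$.

\begin{lemma}\label{lem:rooted}
\begin{enumerate}[\upshape(i)]
\item The sets rooted at $v$ are closed under union and intersection.
\item If intersecting sets $A$ and $A'$ are rooted at distinct nodes $v$ and $v'$, then $v\in A'$ or $v'\in A$. In particular, sets rooted at distinct nodes outside $\ta(N)$ are disjoint.
\item If $A$ is rooted at $v$, then $v$ has at most $\max\{0,|A|-2\}$ out-neighbours in $H-\Gamma^+(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:uncross}. If (ii) fails, then $A\cap A'$ avoids $v$ and $v'$, and by the same lemma it violates (S3).

For (iii), note that $v$ has $|A|-1$ out-neighbours outside $\Gamma^+(A)$ and that $A\cap H=\emptyset$. If $|A|\geq 2$, then one of these lies in $A$. Otherwise $(A-v,\Gamma^+(A)+v)$ would be tight, and $A-v$ would violate (S3), as no arc of $N$ enters $v$.
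\end{proof}

An arc $f=vw\in L(w)$ is {\bf trapped} if $w\notin\Gamma^+(A)$ for some set $A$ rooted at $v$. By Lemma~\ref{lem:uncross}, there is then a smallest such set, denoted by $A(f)$. The matched nodes $m$ with $t_m\in A(f)-v$ are the {\bf guards} of $f$. By Lemma~\ref{lem:rooted}(iii), there are at least two of them.

Let $N^v$ arise from $N$ by deleting the arc with tail $v$, if there is one. For a free node $w$, the sets violating (S3) for $N^v+f$ are exactly the sets $A$ rooted at $v$ with $w\notin\Gamma^+(A)$. So $N^v+f$ satisfies (S3) if and only if $f$ is not trapped.

A trapped arc is {\bf barred} if its tail is not in $\ta(N)$. For every $x\in H$, matched or free, let $b_N(x)$ be the number of barred arcs in $L(x)$. The {\bf slack} of $x$ is
\[
s_N(x):=\eps(x)-b_N(x).
\]

\begin{lemma}\label{lem:slack}
\begin{enumerate}[\upshape(i)]
\item For each $u\in H$, we have $2b_N(u)\leq |N|$ and $\sum_{x\in H}s_N(x)\geq r+1+b_N(u)$.
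\item If one arc is added to or deleted from $N$, and the result is a safe selection with a free node, then each slack decreases by at most one. Deleting $e_g$ does not decrease the slack of $g$.
\item If $w$ is free and $s_N(w)+r\geq 0$, then $N+f$ is safe for some $f\in L(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v_1,\dots,v_q$ be the tails of the barred arcs, so that $q\geq b_N(u)$. Let $A_i$ be the largest set rooted at $v_i$. The sets $A_i-v_i$ are disjoint subsets of $\ta(N)$. By Lemma~\ref{lem:rooted}(iii),
\[
\sum_{x\in H}b_N(x)\leq\sum_{i=1}^q(|A_i|-2)\leq |N|-q\leq |N|-b_N(u).
\]
Both statements follow, since $\sum_{x\in H}\eps(x)\geq h$ by \eqref{eq:lists}.

(ii) Let $v$ be the tail of the added or deleted arc. If an arc $f$ becomes barred, then $A(f)$ contains $v$. By Lemma~\ref{lem:rooted}(ii), all such arcs have the same tail, and so each $L(x)$ contains at most one of them. When $e_g$ is deleted, this tail is $t_g$, and $e_g$ is not barred because $N$ satisfies (S3).

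(iii) By Lemma~\ref{lem:count}, $F(w,\emptyset)$ contains an arc that is not barred. Its tail is outside $\ta(N)$, so it is not trapped.
\end{proof}

We refer to the step in (iii) as {\bf inserting} $w$. Two further operations will be needed.

\begin{lemma}[Rotation]\label{lem:rotate}
Let $w$ be free, let $f=vw\in L(w)$ be trapped, and suppose that $N^v+f$ satisfies {\rm (S1)} and {\rm (S2)}. For each guard $m$ of $f$, the selection $N':=N^v+f-e_m$ is safe and $s_{N'}\geq s_N-1$. If $v=t_g$ for a matched node $g$, then $s_{N'}(g)\geq s_N(g)$.
\end{lemma}

\begin{proof}
Every set violating (S3) for $N^v+f$ contains $t_m$, so $N'$ is safe. With respect to $N'$, the set $A(f)$ is rooted at $t_m$. If an arc is barred for $N'$ but not for $N$, then a set witnessing this contains $v$ or $t_m$, and hence meets $A(f)$. By Lemma~\ref{lem:rooted}(ii), the tail of the arc is $t_m$. This proves $s_{N'}\geq s_N-1$.

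Let $v=t_g$, and suppose that $g\notin\Gamma^+(A')$ for a set $A'$ rooted at $t_m$ with respect to $N'$. Then $A'\cup A(f)$ is an out-tight subset of $\ta(N)$ served by no arc of $N'$. It is not served by $e_g$, as $g\notin\Gamma^+(A')$, nor by $e_m$, as $m\notin\Gamma^+(A(f))$. This contradicts (S3) for $N$. So no arc of $L(g)$ becomes barred.
\end{proof}

By {\bf exchanging} a free node $w$ for a matched node $g$ we mean passing to a safe selection $N'$ with
\[
\he(N')=\he(N)+w-g,\qquad s_{N'}(g)\geq s_N(g)-1,\qquad s_{N'}\geq s_N-2 .
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $w$ be free and $g$ matched. Suppose that $f\in L(w)$ is not barred and that $N-e_g+f$ is a matching satisfying {\rm (S1)} and {\rm (S2)}. If $w$ cannot be exchanged for $g$, then $f$ is trapped, its tail is $t_g$, and $s_N(m)+r\leq -1$ for each of its guards $m$.
\end{lemma}

\begin{proof}
If $f$ is not trapped, then $N-e_g+f$ is safe, and it provides an exchange by Lemma~\ref{lem:slack}(ii). So $f$ is trapped. As it is not barred, its tail is in $\ta(N)$, and it can only be $t_g$.

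Suppose that $s_N(m)+r\geq 0$ for a guard $m$, and apply Lemma~\ref{lem:rotate}. Afterwards $m$ has slack at least $-r-1$, and there are $r+1$ other free nodes. Hence $m$ can be inserted, and the result is an exchange of $w$ for $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:safe}}

We use induction on $h$. Suppose indirectly that every safe selection has a free node. Let $u\in H$ maximize $\eps$, and put $\eps^*:=\eps(u)\geq 1$. By induction, there is a safe selection in which only $u$ is free. Since $u$ cannot be inserted, at least $\eps^*+1$ arcs of $L(u)$ are barred. Lemma~\ref{lem:slack}(i) therefore gives
\begin{equation}\label{eq:half}
\eps^*\leq h/2 .
\end{equation}

\begin{claim}\label{claim:minus2}
If $w$ is the only free node of a safe selection, then its slack is at most $-2$.
\end{claim}

\begin{proof}
Suppose that the slack of $w$ is at least $-1$. Then $\eps(w)\geq -1$. Consider the safe selections $N$ whose free nodes can be listed as $w,g_1,\dots,g_r$ so that the function $a:=s_N+r$ satisfies
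\begin{equation}\label{eq:graded}
a(w)\geq -1\quad\text{and}\quad a(g_i)\geq 2(r-i)+4\quad (i=1,\dots,r).
\end{equation}
There is one with $r=0$. Choose one with $r$ maximum. We may assume $a(g_1)\geq\dots\geq a(g_r)$.

We first observe that
\begin{itemize}
\item[$(*)$] no safe selection has exactly $g_1,\dots,g_r$ as its free nodes, with each $g_i$ having slack at least $s_N(g_i)-3$.
\end{itemize}
Indeed, starting from such a selection, we could insert $g_r,g_{r-1},\dots,g_1$ in this order. At the turn of $g_i$ there are $i-1$ other free nodes, and its slack is at least $(r+4-2i)-3-(r-i)=1-i$.

Next, let $i$ be the least index with $a(g_i)\leq 2(r-i)+5$, and let $i=r+1$ if there is none. Put $j:=r+1-i$, so that $0\leq j\leq r$. We show that
\begin{equation}\label{eq:cap}
a(x)\leq 2j+2\quad\text{for every matched node }x.
\end{equation}
Otherwise delete $e_x$ and place $x$ at position $i$ of the list $g_1,\dots,g_r$. As $r$ grows by one, Lemma~\ref{lem:slack}(ii) shows that no value of $a$ decreases, while $a(x)$ becomes at least $2j+4$, which is what \eqref{eq:graded} now requires of $x$. The requirements on $g_1,\dots,g_{i-1}$ grow by two, and they are met by the choice of $i$. The other requirements do not change. This contradicts the maximality of $r$.

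By $(*)$, the node $w$ cannot be inserted, so $a(w)=-1$ and all arcs of $F(w,\emptyset)$ are barred. There are at least $\eps(w)+r+1\geq r$ of them. Each of their guards $m$ has $a(m)\leq 0$, for otherwise a rotation followed by the insertion of $m$ would contradict $(*)$.

Let $t$ be the number of matched nodes $g$ with $a(g)\geq 1$. For such a node, $F(w,\{g\})$ contains an arc $f_g$ that is not barred, by Lemma~\ref{lem:count}. Exchanging $w$ for $g$ and then inserting $g$ would contradict $(*)$. By Lemma~\ref{lem:exchange}, the arc $f_g$ is trapped, its tail is $t_g$, and its guards have $a$-value at most $-1$.

None of the sets $A(f_g)$ and $A(f)$, $f\in F(w,\emptyset)$, contains the root of another. So they are pairwise disjoint by Lemma~\ref{lem:rooted}(ii). It follows that $3t+2r\leq |N|=h-1-r$. Together with \eqref{eq:cap}, it also follows that the sum of $a$ over the matched nodes is at most $t(2j+2)-2t=2jt$. Hence
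\[
\sum_{x\in H}a(x)\leq -1+(r-j)(\eps^*+r)+j\Bigl(2j+3+\tfrac23(h-1-3r)\Bigr).
\]
If $r\geq 1$, then $h\geq 3r+1\geq 4$. So $\eps^*+r\leq h$ by \eqref{eq:half}, and the last bracket is at most $3+\frac23(h-1)\leq h+1$. Thus the sum is at most $r(h+1)-1$, and this holds for $r=0$ as well. But Lemma~\ref{lem:slack}(i) shows that it is at least $rh+r+1$, a contradiction.
\end{proof}

From now on, let $N$ be a safe selection in which only $u$ is free and which has as few open sets as possible. Write $s:=s_N$, and let $\delta:=b_N(u)-\eps^*-1$, so that $s(u)=-\delta-1$. By Lemma~\ref{lem:slack}(i),
\begin{equation}\label{eq:lower}
\sum_{x\in H-u}s(x)\geq 1+b_N(u)-s(u)=2\delta+\eps^*+3 .
\end{equation}
We shall bound the same sum from above. Let $G_0:=\{x\in H-u: s(x)\geq 0\}$.

\begin{claim}\label{claim:open}
No open set meets $G_0$.
\end{claim}

\begin{proof}
Suppose that $x\in G_0$ lies in an open set. With respect to $N-e_x$, the slack of $x$ is still non-negative. Let $U'$ be the largest open set of this selection containing $x$. By Lemmas \ref{lem:conflict} and \ref{lem:open}, at least
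\[
|L(x)|-(|U'|-1)-(h-|U'|)=\eps(x)+1
\]
arcs $f\in L(x)$ serve $U'$ and have $X(f)=\emptyset$. One of them is not barred. For this arc, $N-e_x+f$ satisfies (S1) and (S3), and its open sets are those open sets of $N$ that avoid $x$. So it is safe, contrary to the choice of $N$.
\end{proof}

All open sets contain $u$. Let $U$ be their union. By Claim~\ref{claim:open}, $U=U(u,\emptyset)=U(u,G_0)$, and $N+f$ satisfies (S2) whenever $f\in L(u)$ serves $U$. Let $\mu$ be the number of arcs $f\in F(u,G_0)$ with $|X(f)|\geq 2$. By Lemmas \ref{lem:conflict} and \ref{lem:open}, at most $h-|U|-\mu$ arcs of $L(u)$ serving $U$ have $X(f)\neq\emptyset$. Hence $|F(u,\emptyset)|\geq \eps^*+1+\mu$.

The arcs of $F(u,\emptyset)$ are all barred, and their sets $A(f)$ are disjoint. The set $R$ of their guards therefore satisfies
\begin{equation}\label{eq:R}
|R|\geq 2(\eps^*+1+\mu).
\end{equation}
For $w\in R$, a rotation yields a safe selection $N_w$ in which only $w$ is free, with $s_{N_w}\geq s-1$. By Claim~\ref{claim:minus2}, we have $s(w)\leq -1$. Let $\nu$ be the number of matched nodes outside $R$ with negative slack, and let $z$ be the number of matched nodes with slack $0$.

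By Lemma~\ref{lem:count}, at least $|G_0|-\delta$ arcs $f\in F(u,G_0)$ are not barred, and each of these has $X(f)\neq\emptyset$. If $X(f)=\{e_g\}$ for one of them, call $g$ {\bf guarded}. By Claim~\ref{claim:minus2}, $u$ cannot be exchanged for $g$. So $f$ is trapped, its tail is $t_g$, and its guards have negative slack. By Lemma~\ref{lem:rooted}(ii), the sets $A(f)$ of the guarded nodes are disjoint from each other and from the sets defining $R$. Denoting the number of guarded nodes by $\beta$, we get
\begin{equation}\label{eq:G0}
|G_0|\leq\delta+\mu+\beta\qquad\text{and}\qquad\nu\geq 2\beta .
\end{equation}

It remains to account for the nodes of large slack. Let $G:=\{x\in G_0:s(x)\geq 3\}$ and $t:=|G|$. We say that $g\in G$ {\bf obstructs} $w\in R$ if $t_gw\in L(w)$ and there is a set $A$ rooted at $t_g$ with respect to $N$ such that $w\notin\Gamma^+(A)$ and $s(m)\leq 0$ whenever $t_m\in A-t_g$. Let $o(w)$ be the number of nodes obstructing $w$.

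\begin{claim}\label{claim:bonus}
For each $w\in R$, we have $s(w)\leq -\max\{1,t/2\}+o(w)/2$.
\end{claim}

\begin{proof}
Since $s(w)\leq -1$, we may assume $t\geq 1$. Form $F(w,G)$ and the sets $X(f)$ with respect to $N_w$. At least $s_{N_w}(w)+1+t\geq s(w)+t$ arcs of $F(w,G)$ are not barred for $N_w$. We show that if such an arc $f$ has $|X(f)|\leq 1$, then $X(f)=\{e_g\}$ for a node $g$ obstructing $w$. As the sets $X(f)$ are disjoint, this gives $s(w)+t\leq (t+o(w))/2$, and the claim follows.

Choose $g\in G$ with $X(f)\subseteq\{e_g\}$. By Lemma~\ref{lem:count}, there is a node $g'\in G$ such that $N_w-e_{g'}+f$ satisfies (S2). Put $N':=N_w$ and $r:=0$ if $g'=g$. Otherwise put $N':=N_w-e_{g'}$ and $r:=1$. Then $N'-e_g+f$ is a matching satisfying (S1) and (S2). The arc $f$ is not barred for $N'$, since its tail is not $t_{g'}$ when $r=1$. Moreover, $s_{N'}\geq s-1-r$ and $s_{N'}(g')\geq 2$.

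Suppose that $w$ can be exchanged for $g$ in $N'$. If $r=1$, then $g'$ has non-negative slack after the exchange, and we insert it. In either case we reach a safe selection whose only free node is $g$, with slack at least $s(g)-4\geq -1$. This contradicts Claim~\ref{claim:minus2}.

By Lemma~\ref{lem:exchange}, the arc $f$ is trapped for $N'$, its tail is $t_g$, and its guards $m$ satisfy $s_{N'}(m)+r\leq -1$, whence $s(m)\leq 0$. The set $A(f)$ is rooted at $t_g$ also with respect to $N_w$. Let $A_0$ be the set used in the rotation that produced $N_w$. With respect to $N_w$, it is rooted at $t_w\notin\ta(N_w)$, and it avoids $t_g$ since $g\notin R$. So $A(f)\cap A_0=\emptyset$ by Lemma~\ref{lem:rooted}(ii). The selections $N$ and $N_w$ differ only in arcs with tails in $A_0$. Hence $A(f)$ is rooted at $t_g$ with respect to $N$, and $g$ obstructs $w$.
\end{proof}

\begin{claim}\label{claim:obstruct}
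$\sum_{w\in R}o(w)\leq \nu+3z-2\beta$.
\end{claim}

\begin{proof}
Let $\beta_1\geq\beta-z$ be the number of guarded nodes with positive slack. Consider the nodes $g$ with positive slack that are guarded or obstruct some node. For each of them, let $K_g$ be the union of the corresponding sets rooted at $t_g$. Then $K_g$ is rooted at $t_g$, and $s(m)\leq 0$ whenever $t_m\in K_g-t_g$. By Lemma~\ref{lem:rooted}(ii), the sets $K_g$ are disjoint from each other and from the sets defining $R$. Thus $\sum_g(|K_g|-1)\leq\nu+z$.

The nodes obstructed by $g$ are out-neighbours of $t_g$ in $H-\Gamma^+(K_g)$, and so is $u$ if $g$ is guarded. By Lemma~\ref{lem:rooted}(iii),
\[
\beta_1+\sum_{w\in R}o(w)\leq\sum_g(|K_g|-2)\leq \nu+z-\beta_1,
\]
from which the claim follows.
\end{proof}

There are $|G_0|-z$ matched nodes with positive slack. Those outside $G$ have slack at most $2$, and those in $G$ have slack at most $\eps^*$. By \eqref{eq:R}, we have $\eps^*t-|R|\max\{1,t/2\}\leq -2-2\mu$. Using \eqref{eq:G0} and the last two claims, we obtain
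\begin{align*}
\sum_{x\in H-u}s(x)&\leq 2(|G_0|-z)+\eps^*t-\nu-|R|\max\{1,t/2\}+\tfrac12\sum_{w\in R}o(w)\\
&\leq 2(\delta+\mu+\beta-z)-2-2\mu-\nu+\tfrac12(\nu+3z-2\beta)\\
&=2\delta-2+\beta-\tfrac12\nu-\tfrac12 z\ \leq\ 2\delta-2 .
\end{align*}
This contradicts \eqref{eq:lower}, and Theorem~\ref{thm:safe} is proved. \hfill$\bullet$ $\bullet$

\section{Making a tournament $k$-strong}\label{sec:main}

\subsection{Adding two nodes}

The next lemma explains the definition of a safe matching.

\begin{lemma}\label{lem:insert}
Let $D$ be a $(k-1)$-strong tournament on $2k-1$ nodes, and let $N$ be a safe matching of $h$ arcs. Partition the nodes not covered by $N$ into sets $P'$ and $Q'$, one of size $k-1-h$ and the other of size $k-h$. Reverse the arcs of $N$, and add two nodes $x,y$ together with
\begin{itemize}
\item the arcs $vx,vy$ for $v\in\ta(N)$, and $xv,yv$ for $v\in\he(N)$;
\item the arcs $xv,vy$ for $v\in P'$, and $yv,vx$ for $v\in Q'$;
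\item the arc $xy$ if $|P'|=k-1-h$, and the arc $yx$ otherwise.
\end{itemize}
The resulting tournament $T^*$ is $k$-strong.
\end{lemma}

\begin{proof}
By symmetry, we may assume $|P'|=k-1-h$. All in- and out-degrees of $T^*$ are $k$. Suppose that $T^*$ has a one-way pair $(A,B)$ of size at least $k+2$. If $|A|\leq 2$, then some node of $A$ has an arc to every other node of $A\cup B$, which is impossible. So $|A|\geq 3$, and similarly $|B|\geq 3$. Hence $A_0:=A-\{x,y\}$ and $B_0:=B-\{x,y\}$ are non-empty.

Since $D-N$ is a subgraph of $T^*$, condition (S1) shows that $A\cup B$ contains $x$ or $y$. No arc $vu\in N$ goes from $B_0$ to $A_0$, for then the paths $vxu$ and $vyu$ would exclude both $x$ and $y$ from $A\cup B$. Therefore $(A_0,B_0)$ is one-way in $D$. It follows that this pair is tight and that $x,y\in A\cup B$. No arc of $N$ goes from $A_0$ to $B_0$ either, as these arcs were reversed.

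If $x,y\in A$, then $B_0\subseteq\he(N)$, contradicting (S2). If $x,y\in B$, then $A_0\subseteq\ta(N)$, contradicting (S3). The remaining case is $x\in A$ and $y\in B$. Then $A_0\subseteq P'\cup\ta(N)$ and $B_0\subseteq P'\cup\he(N)$. Each arc of $N$ has at most one end in $A_0\cup B_0$, and so $|A_0|+|B_0|\leq |P'|+h=k-1$, a contradiction.
\end{proof}

\subsection{Tournaments on $2k+1$ nodes}

\begin{theorem}\label{thm:odd}
A tournament $T$ on $2k+1$ nodes can be made $k$-strong by reversing at most $k(k+1)/2$ arcs.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $y$ be a node of in-degree $m\geq k$, and let $Z$ be the set of its in-neighbours. List the nodes of $Z$ in non-decreasing order of their out-degrees in $T[Z]$. Let $x$ be the $k$-th node of the list, and let $p:=d^+_{T[Z]}(x)$. The nodes other than $x$ and $y$ fall into four classes:
\[
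\begin{array}{ll}
P:=\{v: xv,vy\in T\},\qquad & I:=\{v: vx,vy\in T\},\\[2pt]
Q:=\{v: yv,vx\in T\}, & O:=\{v: xv,yv\in T\}.
\end{array}
\]
We have $Z-x=P\cup I$, $|P|=p$, $|I|=m-1-p$, and $|O|+|Q|=2k-m\leq k$.

By induction, there is a $(k-1)$-strong tournament $D$ that differs from $T-x-y$ in at most $k(k-1)/2$ arcs. We shall apply Lemma~\ref{lem:insert} to $D$ in such a way that the number of arcs differing from $T$ grows by at most $k$. The following observation will be used to verify \eqref{eq:lists}. If $H$ is a set of $h$ nodes of $D$ and $S\subseteq H$, then the arcs inside $S$ contribute equally to the two sums below, and hence
\begin{equation}\label{eq:net}
\Bigl|\sum_{u\in S}d^+_{T[H]}(u)-\sum_{u\in S}d^+_{D[H]}(u)\Bigr|\leq |S|(h-|S|).
\end{equation}

\medskip\noindent{\bf Case 1} \ $p\geq k$. Let $h:=p-k$. Of the $m-k$ nodes following $x$ in the list, at least $m-k-|I|=h+1$ are in $P$. Let $H$ consist of $h$ of these. For $u\in H$, define
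\[
L(u):=\{vu\in D:\ v\in Z-H-x\ \text{ and }\ uv\in T\}.
\]
In $T$, the node $u$ has at least $p-d^+_{T[H]}(u)$ out-neighbours in $Z-H-x$. At most $k-1-d^+_{D[H]}(u)$ of them are out-neighbours of $u$ in $D$. Thus
\[
|L(u)|\geq h+1+d^+_{D[H]}(u)-d^+_{T[H]}(u),
\]
and \eqref{eq:net} implies \eqref{eq:lists}. Let $N$ be a safe matching given by Theorem~\ref{thm:safe}. It leaves at least $p-2h=k-h$ nodes of $P$ uncovered. Let $P'$ consist of $k-h$ of these, and construct $T^*$ by Lemma~\ref{lem:insert}.

The $k$ in-neighbours of $y$ in $T^*$ form the set $P'\cup\ta(N)\subseteq Z$. So $m-k$ arcs at $y$ differ from $T$. The $k$ out-neighbours of $x$ in $T^*$ form the set $P'\cup H\subseteq P$. So $1+p+|O|-k$ arcs at $x$ differ from $T$. The arc between $x$ and $y$ is counted twice, and the total is $m+p+|O|-2k\leq p=k+h$. On the other hand, reversing $N$ restores $h$ arcs of $T$. The net increase is at most $k$.

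\medskip\noindent{\bf Case 2} \ $p\leq k-1$. Let $h:=\max\{0,\,k-1-p-|Q|\}$. Of the $k-1$ nodes preceding $x$ in the list, at least $k-1-p\geq h$ are in $I$. Let $H$ consist of $h$ of these. For $u\in H$, define
\[
L(u):=\{uv\in D:\ v\notin H,\ \text{ and }\ v\in O\ \text{ or }\ vu\in T\}.
\]
Since $ux\in T$, the node $u$ has at most $p-1-d^+_{T[H]}(u)$ out-neighbours in $Z-H-x$ in $T$. An arc of $D$ leaving $u$ belongs to $L(u)$ unless its head is one of these or lies in $H\cup Q$. Thus
\[
|L(u)|\geq h+1+d^+_{T[H]}(u)-d^+_{D[H]}(u),
\]
and \eqref{eq:lists} holds again. Theorem~\ref{thm:safe}, with heads and tails interchanged, gives a safe matching $N$ with $\ta(N)=H$. We have $p\leq k-1-h$ and $|Q|\leq k-h$. Hence we can choose $P'$ of size $k-1-h$ and $Q'$ of size $k-h$ so that they contain the uncovered nodes of $P$ and of $Q$, respectively. Construct $T^*$ by Lemma~\ref{lem:insert}. It contains the arc $xy$ of $T$.

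Count, for each node of $D$, how many of its two arcs to $\{x,y\}$ differ from $T$. For an uncovered node this number is $1$ in $I\cup O$ and $0$ in $P\cup Q$. For a tail of $N$ it is $0$. For a head of $N$ it is $0$ in $O$, $1$ in $P\cup Q$, and $2$ in $I$. Compared with the value $|I|+|O|$, an arc $uv\in N$ therefore changes the count by $-2$ if $v\in O$, and by $0$ otherwise. In the first case, reversing $uv$ creates at most one new difference. In the second case, $vu\in T$ and reversing $uv$ removes a difference. So the net increase is at most
\[
|I|+|O|-h=2k-1-p-|Q|-h\leq k .\qedhere
\]
\end{proof}

\subsection{The general case and two consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ have $2k+1+\ell$ nodes, and put $K:=k+\ell$. Add new nodes $v_0,\dots,v_{\ell-1}$, with arcs from $v_i$ to all nodes of $T$ and to all $v_j$ with $j>i$. The enlarged tournament has $2K+1$ nodes. By Theorem~\ref{thm:odd}, it can be made $K$-strong by reversing at most $K(K+1)/2$ arcs.

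The in-degree of $v_i$ rises from $i$ to $K$, so at least $K-i$ of the reversed arcs end up entering $v_i$. Hence the number of reversed arcs inside $T$ is at most
\[
\frac{K(K+1)}2-\sum_{i=0}^{\ell-1}(K-i)=\frac{k(k+1)}2 .
\]
Deleting the $\ell$ new nodes leaves a $k$-strong tournament.
\end{proof}

A digraph is {\bf semicomplete} if any two of its nodes are joined by an arc in at least one direction.

\begin{corollary}
Every semicomplete digraph on at least $2k+1$ nodes can be made $k$-strong by reversing at most $k(k+1)/2$ arcs.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to a spanning tournament, and omit the reversals of arcs lying in $2$-cycles.
\end{proof}

\begin{corollary}
Any two disjoint tournaments, on sets $X$ and $Y$ with $|X|=k$ and $|Y|=k+1$, can be extended to a $k$-strong tournament on $X\cup Y$.
\end{corollary}

\begin{proof}
Add all arcs from $X$ to $Y$ and apply Theorem~\ref{thm:odd}. The resulting tournament is regular, so exactly half of the $k(k+1)$ arcs between $X$ and $Y$ have been reversed. Therefore no arc inside $X$ or $Y$ has been reversed.
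\end{proof}

\end{document}
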